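# The incidence bundle on the whole product of Chow varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ross constructed Mazur's incidence divisor on part of a product of two seminormalized Chow varieties over a field. We construct the incidence line bundle on the entire product of any number of classical Chow varieties, without seminormalization, over any Noetherian base. This follows from a descent theorem for the determinant of cohomology that also holds over non-reduced schemes. In small characteristic an explicit Veronese re-embedding is used, and we show that some re-embedding is necessary.

## 1. Introduction

### Known results

Let $P$ be a smooth projective variety of dimension $n$, and let $a+b=n-1$. Mazur asked whether the pairs of an $a$-cycle and a $b$-cycle that meet carry a natural Cartier divisor. Write $U$ for the locus of disjoint pairs. The best previous results that I know are these.

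- Over $\mathbb C$, Wang [Wa] proved this for $(n-1)!$ times the incidence divisor.
- Barlet and Kaddar [BK], extending [BM], constructed the divisor for cycles in a complex manifold parametrized by a reduced complex space. They assume that the incidence has the expected codimension and is proper and generically finite over its image.
- Ross [Ro] constructed it over any algebraically closed field, on the closure $\overline U$ in the product of the *seminormalized* Chow varieties. He remarks that his methods suggest a line bundle on the whole product, but does not construct one.

Deligne pairings and intersection bundles [El, EF, Li] pair a family with Chern classes. In higher codimension, Chern classes recover cycles in general only up to a factorial.

### New results

Let $S$ be a Noetherian scheme, and let $P\subset\mathbb P^M_S$ be closed and smooth of pure relative dimension $n$. Fix $0\le a_1,\dots,a_r\le n$ with
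$$\sum_i (n-a_i)=n+1 .$$

The *Chow form of level $m$* of a $q$-cycle is its Chow form in the $m$-th Veronese embedding. For $q$-cycles with multiplicities at most $e$, call $m\ge1$ **admissible** if
$$e!\ \text{is invertible on } S\qquad\text{or}\qquad m\ge (n-q)(e-1).$$
In characteristic zero every level is admissible.

Let $C_i$ be the classical Chow variety of effective $a_i$-cycles of degree $d_i$ in the fibres of $P$. By this we mean the set of their Chow forms with its reduced structure, at a level admissible for $e=d_i$. Put $C=(C_1\times_S\dots\times_S C_r)_{\rm red}$. Let $U\subset C$ be the locus where the cycles have no common point.

**Theorem A.** *There is a canonical line bundle $\mathcal M$ on all of $C$, with a canonical trivialization $s$ over $U$. In particular, $D=\operatorname{div}(s)$ is a Cartier divisor on $\overline U$ supported in $\overline U\setminus U$. Moreover:*

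1. *Let $T$ be the spectrum of a discrete valuation ring. If $g:T\to C$ is given by cycles $Z_i$ on $P_T$ and sends the generic point to $U$, then $\operatorname{ord}g^*s=\deg(Z_1\cdots Z_r)$.*
2. *On the open subset of $\overline U$ where the cycles have finite common intersection, $D$ is effective and its support is exactly the incidence locus.*

Over a field, consider a component of $C$ on which the universal cycles meet properly. Infinite intersections occur there only in codimension at least two. So (2) gives effectivity on the normalization of that component, which is where Ross verifies it. We make no effectivity claim at non-normal points with infinite intersection.

A **$q$-family** over $H$ is an $H$-flat coherent sheaf on $P_H$ whose fibres have dimension at most $q$. Its Chow form is a morphism from $H$ to a projective space of forms (§2.1). We say that the Chow form is *defined over $S$* if this morphism factors through $S$.

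**Theorem B.** *Let $\rho:H\to S$ be proper, with $\mathcal O_S\to\rho_*\mathcal O_H$ injective. For each $i$, let $F_i$ be an $a_i$-family over $H$ whose Chow form of some admissible level is defined over $S$. Then*
$$\mathcal L=\det R\,\mathrm{pr}_{H*}(F_1\otimes^L\dots\otimes^L F_r)$$
*descends canonically to a line bundle $\mathcal M$ on $S$. Its canonical trivialization descends over the complement of the image of $\bigcap\operatorname{Supp}F_i$. The bundle $\mathcal M$ is functorial in $\rho$, is additive in each $F_i$, and depends only on the Chow forms.*

Neither $H$ nor $S$ need be reduced, and no supports need be pure or generically disjoint. For example, $H$ can be a product of full Hilbert schemes and $S$ its scheme-theoretic image in the space of Chow forms.

**Theorem C.** *Let $\rho$ be as in Theorem B. Let $F,F'$ be families on smooth projective $S$-schemes whose Chow forms of some admissible levels are defined over $S$. Then the Chow forms of $F$ and of $F\boxtimes F'$ are defined over $S$ at every level.*

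Proposition 6.1 shows that admissibility cannot be dropped from Theorem A.

**Sources of ideas.** The determinant, the reduction to the diagonal and the use of moving come from [Ro]. The projections and joins in §4 are those of Chow's moving lemma [Rob, FL]. Describing families of cycles by local norms follows Barlet, Angéniol and Rydh (see [Ry]). The main new step is Proposition 3.1. It uses a symbol filtration of Bloch–Kato type [BlK] and a trace analogous to the higher Contou-Carrère symbol [GO].

## 2. Resultants and local norms

### 2.1. Determinants

Let $Y$ be smooth and projective over a Noetherian base, and let $F$ be a $q$-family on $Y$ over $H$. Let $\Omega\subset Y$ be open with $\operatorname{Supp}F\subset\Omega_H$. For $E$ perfect on $\Omega$, put
$$\lambda(F,E)=\det R\,\mathrm{pr}_{H*}(F\otimes^LE).$$
This defines a map from the $K$-theory space $K(\Omega)$ to graded line bundles on $H$ ([KM], [TT], [BS, §5]). Paths give isomorphisms, and a loop $\xi\in K_1(\Omega)$ gives a unit $\tau_F(\xi)$ on $H$. These constructions commute with base change. By the additivity theorem, $\tau_F(\xi)$ is multiplicative in short exact sequences of families.

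If $E$ is acyclic along the support of $F$, then $\lambda(F,E)$ has a canonical generator $s(F,E)$.

Let $h=(h_0,\dots,h_q)$ be sections of a line bundle. The terms of the Koszul complex $\operatorname{Kos}(h)$ do not depend on $h$, so neither does $\lambda(F,\operatorname{Kos}(h))$. If $h$ has no common zero on the support of $F$, put
$$\operatorname{Res}_F(h)=s(F,\operatorname{Kos}(h)).$$
For forms $h_i$ of degree $m$, this extends to a polynomial in $h$. On each geometric fibre it is the level $m$ Chow form of the $q$-cycle of $F$. This is the Cayley–Mumford construction of the Chow form of a family ([Mu, §5.4], [Fo], [KM]).

### 2.2. Rational families

A **test** is a pair $(\Lambda,R)$, where $\Lambda$ is an Artin local ring with algebraically closed residue field $k$, and $R\neq0$ is a finite $\Lambda$-algebra. We say that an element of $R$ *lies in $\Lambda$* if it lies in the image of $\Lambda$. "General" refers to the reduction to $k$.

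We often use the following *density principle*. Let $V\subset\mathbb A^l_\Lambda$ be open and let $u\in\mathcal O(V_R)$. If $u(v)\in\Lambda$ for general $v\in V(\Lambda)$, then this holds for all $v$. If $u$ is a polynomial, its coefficients lie in $\Lambda$. To see this, clear denominators and interpolate.

Until the end of §3, $Y$ is smooth and projective of pure dimension over $\Lambda$, and $F$ is a $q$-family over $R$. Regard $F$ as a sheaf on $Y$ with an action of $R$. Let $X\subset Y$ be defined by its annihilator, and put $|F|=X_{\rm red}$. Write $F_\alpha$ for the fibres over the finitely many points of $\operatorname{Spec}R$.

A closed point $x\in|F|$ is a *CM point* if every $F_\alpha$ has depth at least $q$ at $x$. It is *ordinary* if moreover $|F|$ is smooth at $x$. The non-ordinary points lie in a closed set of dimension less than $q$.

At a CM point, let $f=(f_1,\dots,f_q)$ be a system of parameters of $\mathcal O_{X,x}$. It is regular on each fibre. Hence $F_x/fF_x$ is finite projective over $R$, and the higher Koszul homology vanishes. Define the *local norm*
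$$\operatorname{Nm}_x(f;\phi)=\det\nolimits_R(\phi\mid F_x/fF_x),\qquad\phi\in\mathcal O_{X,x}.$$
Call $f$ *transversal* if $x$ is ordinary and $f$ is a regular system of parameters on $|F|$. The rank of $F_x/fF_x$ at $\alpha$ is then the multiplicity in $F_\alpha$ of the component through $x$.

Suppose that $h=(h_1,\dots,h_q)$ meets $|F|$ in finitely many points, all CM, and that $h_0,h_0'$ vanish at none of them. Writing the Koszul complex as a cone gives
$$\frac{\operatorname{Res}_F(h_0,h)}{\operatorname{Res}_F(h_0',h)}=\prod_x\operatorname{Nm}_x(h;h_0/h_0').\tag{1}$$
The same formula holds in the other slots.

For a test, a Chow form is *defined over $\Lambda$* if its coefficients lie in $\Lambda$ after scaling by a unit of $R$. By density, it is equivalent that $\operatorname{Res}_F(h)/\operatorname{Res}_F(h')\in\Lambda$ for general $h,h'$.

**Lemma 2.1.** *Suppose the level $m$ Chow form is defined over $\Lambda$. Let $h_1,\dots,h_q$ be forms of degree $m$ meeting $|F|$ in finitely many points, all CM. Choose an affine chart containing these points. At each such point $x$, every polynomial $\phi$ over $\Lambda$ of degree at most $m$ has its characteristic polynomial on $M_x=F_x/hF_x$ in $\Lambda[\theta]$.*

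*Proof.* By (1) and density, $\prod_x\det(\theta-\phi\mid M_x)$ lies in $\Lambda[\theta]$. For general $\phi$ the values $\phi(x)\in k$ are distinct. Hensel's lemma factors the product over the image of $\Lambda$ according to these values. By uniqueness of the factorization over each local factor of $R$, the factors are the $\det(\theta-\phi\mid M_x)$. Density gives the result for all $\phi$. ∎

**Proposition 2.2.** *The following are equivalent.*

- (a) *All local norms at CM points lie in $\Lambda$.*
- (b) *Outside a closed set of dimension less than $q$, all local norms of transversal systems lie in $\Lambda$.*
- (c) *The Chow forms of all levels are defined over $\Lambda$.*

*They imply that $\operatorname{Res}_F(h)/\operatorname{Res}_F(h')\in\Lambda$ for sections of any globally generated line bundle, whenever both resultants are defined.*

*Proof.* Clearly (a) implies (b). Given general tuples $h,h'$, change one entry at a time and apply (1). With Bertini's theorem, this proves that (b) implies (c).

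For a globally generated line bundle, $q$ general sections still meet $|F|$ in finitely many CM points. The same argument and density therefore deduce the last assertion from (a).

Assume (c), and let $x,f,\phi$ be given. Choose $\nu$ with $\mathfrak m_x^\nu\subset\mathfrak m_x\cdot(f)$. For $m\gg0$, choose forms $h_i$ that agree with $f_i$ modulo $\mathfrak m_x^\nu$ and are otherwise general. They generate the ideal $(f)$ at $x$ and satisfy the hypothesis of Lemma 2.1. Also $\phi$ acts on $M_x$ as a polynomial of degree at most $m$. This proves (a). ∎

Call $F$ **rational** if these conditions hold. By (a), rationality is independent of the embedding. By (c), it survives a base change $(\Lambda,R)\to(\Lambda',R\otimes_\Lambda\Lambda')$, and it implies that all $F_\alpha$ have the same cycle.

## 3. A criterion for rationality

The next proposition shows that finitely many slicing directions at each point control all local norms.

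**Proposition 3.1.** *Suppose all $F_\alpha$ have the same cycle. At each ordinary point $x$ outside a closed set of dimension less than $q$, let there be given a transversal system $z$ and generators $y_1,\dots,y_\kappa$ of the nilradical of $\mathcal O_{X,x}$, with the following property.*

*For any subsets $J\subset\{1,\dots,q\}$ and $J'\subset\{1,\dots,\kappa\}$ of equal size, there is a bijection $\beta:J\to J'$ such that each system $f$ with*
$$f_i\in\{z_i,\ z_i+y_{\beta(i)}\}\quad(i\in J),\qquad f_i=z_i\quad(i\notin J)\tag{2}$$
*is congruent modulo $\mathfrak m_x^2$ to a system $f'$ all of whose norms $\operatorname{Nm}_x(f';\phi)$ lie in $\Lambda$.*

*Then $F$ is rational.*

*Proof.* We may assume $\dim X=q$. We use Zariski cohomology, so $H^q(X,-)$ is right exact on abelian sheaves. Let $I\subset\mathcal O_X$ be the nilradical.

**Step 1: a trace map.** The descent spectral sequence [TT, Theorem 10.3] gives edge maps $\epsilon:H^q(X,\mathcal K^M_{q+i})\to K_i(X)$ from the Milnor $K$-sheaves. The functor $R\Gamma(F\otimes^L_{\mathcal O_X}-)$ gives a map $K_1(X)\to K_1(R)=R^*$. Their composite is
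$$\operatorname{Tr}:H^q(X,\mathcal K^M_{q+1})\to R^*.$$

Let $f$ be transversal at $x$, and let $V\subset X$ be a neighbourhood in which $x$ is its only zero. The covering of $V\setminus x$ by the $V_{f_i}$ gives a map
$$\delta:\Gamma(V_{f_1\cdots f_q},\mathcal G)\to H^q_x(X,\mathcal G)\to H^q(X,\mathcal G).$$
It is natural in the abelian sheaf $\mathcal G$, and unchanged if nilpotents are added to the $f_i$. For a unit $\phi$, put $[f;\phi]=\delta\{\phi,f_1,\dots,f_q\}$.

Up to sign, $[f;\phi]$ is the cup product of $\phi$ with the classes $\partial f_i\in H^1_{\{f_i=0\}}(V,\mathcal K_1)$. In the spectral sequence with supports, $\partial f_i$ is the leading term of $\pm[\operatorname{Kos}(f_i)]$. That spectral sequence is multiplicative, so $\epsilon[f;\phi]=\pm[\operatorname{Kos}(f)]\cdot\{\phi\}$. Therefore
$$\operatorname{Tr}[f;\phi]=\operatorname{Nm}_x(f;\phi)^{\pm1}.\tag{3}$$

For $c\in\Lambda^*$ and $\zeta\in H^q(X,\mathcal K^M_q)$, the component of $\operatorname{Tr}(\{c\}\zeta)$ at $\alpha$ is $c^{\pm\chi(F_\alpha\otimes^L\epsilon\zeta)}$. This exponent is independent of $\alpha$. Indeed, $[F_\alpha]-[F_{\alpha'}]$ comes from a subscheme of dimension less than $q$, on which $\epsilon\zeta$ vanishes.

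Let $\mathcal K$ be the quotient of $\mathcal K^M_{q+1}$ by the symbols having an entry in $\Lambda^*$. By right exactness we obtain
$$\overline{\operatorname{Tr}}:H^q(X,\mathcal K)\to R^*/\Lambda^*.$$

**Step 2: a filtration.** For $j\ge1$, let $\mathcal U^j\subset\mathcal K$ be generated by the symbols with an entry in $1+I^j$. For $0\le l\le q$, let $\mathcal U^{j,l}$ be generated by $\mathcal U^{j+1}$ and the symbols
$$\{1-\eta,\,1+w_1,\dots,1+w_l,\,u_{l+1},\dots,u_q\},\qquad\eta\in I^j,\ w_i\in I.\tag{4}$$
Put $\mathcal U^{j,q+1}=\mathcal U^{j+1}=\mathcal U^{j+1,0}$. This is a finite filtration of $\mathcal U^1$. We claim that there is a surjection
$$\mathcal E^{j,l}:=I^j/I^{j+1}\otimes\textstyle\bigwedge^l(I/I^2)\otimes\Omega^{q-l}_{|F|/k}\longrightarrow\mathcal U^{j,l}/\mathcal U^{j,l+1}\tag{5}$$
sending $\eta\otimes\bigwedge w_i\otimes\bigwedge d\log u_i$ to (4).

We check this in a local ring $A$ of $X$. Units and Steinberg relations lift along nilpotent ideals, so we may replace $A$ by $A/I^{j+1}$. Thus $\eta I=0$.

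The residue field is infinite, so $K_2^M(A)=K_2(A)$ [vdK]. We may therefore use the Dennis–Stein symbols $\langle a,b\rangle$, defined when $1-ab$ is a unit [We, III.5.11]. They satisfy $\langle a,b\rangle=\{1-ab,b\}$ when $b$ is a unit, and
$$\langle a,b\rangle=-\langle b,a\rangle,\qquad\langle a,b\rangle+\langle a,c\rangle=\langle a,b+c-abc\rangle,\qquad\langle a,bc\rangle=\langle ab,c\rangle+\langle ac,b\rangle.$$
These relations have two consequences.

(i) For $w\in I$ we have $\{1-\eta,1+w\}=\langle\eta,1+w\rangle=\langle\eta,w\rangle$. This expression is biadditive, and $\langle\eta,aw\rangle=\langle\eta a,w\rangle$. So it factors through $I^j\otimes_A I/I^2$.

(ii) For $a,b\in A$ we have
$$\langle\eta,a\rangle+\langle\eta,b\rangle=\langle\eta,a+b\rangle+\langle\eta,-\eta ab\rangle.$$
Modulo the symbols in (i), $\langle\eta,a\rangle$ is thus biadditive and satisfies the Leibniz rule. It factors through $\eta\otimes da\in I^j\otimes\Omega_{A/\mathbb Z}$. It vanishes for $a\in I$, and it has a constant entry for $a\in\Lambda^*$. Hence, modulo (i) and constants, $\{1-\eta,u\}=\langle\eta/u,u\rangle$ is an additive function of $\eta\otimes d\log u\in I^j\otimes\Omega_{(A/I)/k}$.

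By graded commutativity, (i) and (ii) apply to the first entry of (4) paired with each other entry. So (4) factors through the tensor product over $A$. It is alternating, because $\{u,u\}=\{-1,u\}$ has a constant entry. This proves (5).

**Step 3: simple poles.** Let $\mathcal E$ be coherent on $|F|$. Then $H^q(\mathcal E)$ is spanned by the classes $\delta(v/z_1\cdots z_q)$, where $x$ runs over the points in the hypothesis and $v\in\mathcal E_x$.

Indeed, by duality a functional on $H^q(\mathcal E)$ is induced by a map $\psi:\mathcal E\to\omega_{|F|}$. Its value on this class is the residue of $\psi(v)/z_1\cdots z_q$, which vanishes exactly when $\psi(v)(x)=0$. If all these values vanish, the image of $\psi$ is supported in dimension less than $q$. The functional is then zero.

**Step 4: induction along the filtration.** We show by descending induction that $\overline{\operatorname{Tr}}$ kills the image of $H^q(\mathcal U^{j,l})$. Assume this for $\mathcal U^{j,l+1}$. By (5), Step 3 and right exactness, it suffices to treat lifts of the classes
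$$\delta\Big(\frac{\eta\otimes y_{J'}\otimes dz_{J^c}}{z_1\cdots z_q}\Big),\qquad\eta\in I_x^j,\quad\#J=\#J'=l.$$
Up to sign, such a lift is $\delta\{1-\eta,v_1,\dots,v_q\}$, where
$$v_i=(z_i+y_{\beta(i)})/z_i\quad(i\in J),\qquad v_i=z_i\quad(i\notin J).$$
By multilinearity it is a signed sum of classes $[f;1-\eta]$ with $f$ as in (2).

Take $f'$ as in the hypothesis. Since $\mathfrak m_x=(f')+I_x$, we have $\mathfrak m_x^2\subset\mathfrak m_x(f')+I_x^2$. By Nakayama's lemma there are $w_i\in I_x^2$ such that $f+w$ generates the ideal $(f')$.

By (i), $[f;1-\eta]$ and $[f+w;1-\eta]$ differ by a class coming from $\mathcal U^{j+1}$. By (3), the trace of $[f+w;1-\eta]$ is $\operatorname{Nm}_x(f';1-\eta)^{\pm1}$, which lies in $\Lambda$. This completes the induction.

Thus $\overline{\operatorname{Tr}}$ kills the image of $H^q(\mathcal U^1)$. By (3), $\operatorname{Nm}_x(f;1-\eta)\in\Lambda$ for *every* transversal $f$ and every $\eta\in I_x$.

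Modulo $(f)$, any unit has the form $c(1-\eta)$ with $c\in\Lambda^*$. The norm of $c$ lies in $\Lambda$, since the multiplicities do not depend on $\alpha$. Non-units follow by applying density to $\phi+c$. This is condition (b). ∎

**Proposition 3.2.** *If the Chow form of one admissible level $m$ is defined over $\Lambda$, then $F$ is rational.*

*Proof.* The fibres have the same Chow form, hence the same cycle. At an ordinary point $x$, take for $z_i$ the dehomogenizations of general forms of degree $m$ vanishing at $x$. Modulo $\mathfrak m_x^2$, each generator $y_\nu$ is also represented by a form of degree $m$.

Each of the finitely many systems (2) is then congruent to a system $f'$ of general forms through $x$. Lemma 2.1 applies to $f'$. By Proposition 3.1, it remains to show that every $\phi$ has determinant in $\Lambda$ on $M=F_x/f'F_x$. This module has rank $e'\le e$.

Suppose $m\ge c(e-1)$, where $c=\dim Y-q$. The locus $f'=0$ in $Y$ is smooth over $\Lambda$ at $x$, with $c$ affine-linear coordinates. So $\phi$ acts on $M$ as a polynomial in these coordinates. Their characteristic polynomials lie in $\Lambda[\theta]$. By Cayley–Hamilton, $\phi$ acts as a polynomial over $\Lambda$ of degree less than $e'$ in each coordinate. Its total degree is at most $m$, so Lemma 2.1 applies.

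Suppose instead that $e!$ is invertible. For $i\le e'$, the forms of degree $i$ are spanned by powers $\ell^i$ of linear forms. By Cayley–Hamilton, every polynomial acts as a $\Lambda$-combination of such powers with $i<e'$. Their traces lie in $\Lambda$ by Lemma 2.1. So all traces lie in $\Lambda$, and Newton's identities give the same for determinants. ∎

**Proposition 3.3.** *If $F'$ on $Y'$ and $F''$ on $Y''$ are rational, so is $F=F'\boxtimes_RF''$.*

*Proof.* The fibres of $F$ have the same cycle. Apply Proposition 3.1 at the pairs $x=(x',x'')$ of ordinary points. Take $z=(z',z'')$ and $y=(y',y'')$ from the two factors.

Split $J=J_1\sqcup J_2$ and $J'=J_1'\sqcup J_2'$ accordingly. Either $\#J_1\le\#J_1'$ or $\#J_2\le\#J_2'$. By symmetry assume the former, and choose $\beta$ with $\beta(J_1)\subset J_1'$. Then every system (2) has the form $(u,v)$, where $u$ comes from $Y'$ and is transversal for $F'$.

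Put $M'=F'_{x'}/uF'_{x'}$. Choose an Artin quotient $\Lambda'$ of $\mathcal O_{Y',x'}$ acting on $M'$, and put $R'=R\otimes_\Lambda\Lambda'$. The family $F''\otimes_\Lambda\Lambda'$ is rational for $(\Lambda',R')$, and $v$ is transversal for it. Let $M''$ be its quotient by $v$ at $x''$. For any $\phi$, the element $\psi=\det_{R'}(\phi\mid M'')$ therefore lies in $\Lambda'$.

Now $F_x/(u,v)F_x=M'\otimes_{R'}M''$. The determinant formula for a matrix of commuting blocks gives
$$\operatorname{Nm}_x(u,v;\phi)=\det\nolimits_R(\psi\mid M').$$
The right side is a local norm of $F'$, so it lies in $\Lambda$. ∎

**Corollary 3.4.** *Families pulled back from $\Lambda$ are rational. If two terms of a short exact sequence of $q$-families are rational, so is the third. Rationality is preserved by finite push-forward and flat pull-back between smooth projective $\Lambda$-schemes of pure dimension.*

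*Proof.* The first assertion is clear. The second follows from multiplicativity of ratios of resultants. Finite push-forward follows from the projection formula and the last assertion of Proposition 2.2.

Let $\pi:Y'\to Y$ be flat, and let $x'$ lie over a CM point $x$. A local norm of $\pi^*F$ at $x'$ is a local norm of $\mathcal O_{Y'}\boxtimes F$ at $(x',x)$: add the equations of the graph of $\pi$ to the parameters. Proposition 3.3 now gives condition (b). ∎

## 4. Moves

Let $Y$ be smooth and projective of pure relative dimension $N$ over a Noetherian ring $A$. Fix an $(N-q-1)$-family $G$ over $A$.

A finite morphism $\pi:Y\to\mathbb P^N_A$ is flat. For any family $E$, put
$$\Psi_\pi E=\ker(\pi^*\pi_*E\twoheadrightarrow E).$$
This is a family with the same dimension bound, and its formation commutes with base change.

**Lemma 4.1.** *Over an algebraically closed field, let $W\subset Y$ be closed with $\dim W+\dim|E|<N$. For a general linear projection $\pi$:*

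1. *$|\Psi_\pi E|\cap W$ is empty or has smaller dimension than $|E|\cap W$;*
2. *if $E$ avoids $W$, so does $\pi^*\pi_*E$;*
3. *$\pi^*g^*\pi_*E$ avoids $W$ for general $g\in GL_{N+1}$.*

*Proof.* Identifying two given distinct points is a condition of codimension $N$ on $\pi$. So a general $\pi$ identifies no pair of distinct points in $|E|\times W$. This gives (2).

It also shows that $|\Psi_\pi E|\cap W$ lies in the part of $|E|\cap W$ where $\pi$ ramifies. A general $\pi$ is étale at a chosen point of each component of $|E|\cap W$, which gives (1). Assertion (3) is a dimension count using the transitivity of $GL_{N+1}$. ∎

Let $\mathbb J$ be the bundle of lines in $\mathcal O(-1,0)\oplus\mathcal O(0,-1)$ over $\mathbb P^N\times\mathbb P^N$, with projections $p_1,p_2$. The bundle $\mathcal O_{\mathbb J}(1)$ is generated by two coordinate vectors $\mathbf x,\mathbf y$.

For $g\in GL_{N+1}(A)$, the $N+1$ sections $\mathbf y-g\mathbf x$ form a regular sequence along their zero scheme. This zero scheme maps isomorphically to the graph of $g$. Thus, for a family $G'$ on $\mathbb P^N$,
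$$g^*G'\simeq Rp_{1*}\big(p_2^*G'\otimes\operatorname{Kos}(\mathbf y-g\mathbf x)\big).\tag{6}$$
The terms of the Koszul complex are independent of $g$. So (6) gives a path from $[G']$ to $[g^*G']$ in $K(\mathbb P^N)$.

A **move** is a sequence $\gamma=(\pi_j,g_j)_{1\le j\le l}$ of finite projections and invertible matrices. Put $G_0=G$ and
$$E_j=\pi_j^*\pi_{j*}G_{j-1},\qquad E_j'=\pi_j^*g_j^*\pi_{j*}G_{j-1},\qquad G_j=\Psi_{\pi_j}G_{j-1}.$$
Let $B_\gamma$ be the union of the supports of $G_l$ and of the $E_j'$.

We have exact sequences $0\to G_j\to E_j\to G_{j-1}\to0$, and (6) gives paths from $[E_j]$ to $[E_j']$. By descending induction on $j$, these give a path from $0$ to $[G]$ in $K(Y\setminus B_\gamma)$. We obtain a generator $t_\gamma(F)$ of $\lambda(F,G)$ for each $q$-family $F$ avoiding $B_\gamma$. The empty move gives $s(F,G)$.

**Existence of moves.** Let $A$ be local with infinite residue field. Given finitely many closed sets of dimension at most $q$ in geometric fibres of $Y$, there is a move with $B_\gamma$ avoiding them all.

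To see this, apply Lemma 4.1 $q+1$ times. Each choice requires finitely many nonzero polynomials, over various fields, not to vanish. An infinite subset of $A$ with distinct residues injects into each of these fields, so suitable coefficients can be chosen from it.

Now let $A=\Lambda$ belong to a test $(\Lambda,R)$. Consider a path $\gamma$ from $0$ to $[G]$ in $K(Y\setminus B_\gamma)$, for some closed set $B_\gamma$. Call it **tame** if there is a closed set $B'\supset B_\gamma\cup|G|$, of dimension at most $N-q-1$, such that
$$t_\gamma(F)/s(F,G)\in\Lambda$$
for every rational $q$-family $F$ avoiding $B'$.

**Lemma 4.2.** *Moves are tame.*

*Proof.* Let $B'$ be the union of the supports of all $G_j$, $E_j$ and $E_j'$, and let $F$ avoid $B'$. The canonical generators are compatible with the exact sequences. By (6) and the projection formula, $t_\gamma(F)/s(F,G)$ is therefore a product of factors
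$$\big(\operatorname{Res}_{F_j^\sharp}(\mathbf y-g_j\mathbf x)\big/\operatorname{Res}_{F_j^\sharp}(\mathbf y-\mathbf x)\big)^{\pm1}.$$
Here $F_j^\sharp$ is the pull-back to $\mathbb J$ of $\pi_{j*}F\boxtimes\pi_{j*}G_{j-1}$. It is a rational $N$-family by Proposition 3.3 and Corollary 3.4. Each factor lies in $\Lambda$ by Proposition 2.2. ∎

**Proposition 4.3.** *Let $\gamma,\gamma'$ be tame, and let $F$ be a rational $q$-family avoiding $B=B_\gamma\cup B_{\gamma'}$. Then $u(F)=t_\gamma(F)/t_{\gamma'}(F)$ lies in $\Lambda$.*

The family $F$ may meet $|G|$ arbitrarily.

*Proof.* The two paths form a loop $\xi\in K_1(Y\setminus B)$, and $u(F)=\tau_F(\xi)$. So $u$ is multiplicative in exact sequences and commutes with base change.

Choose one set $B'$ that works for both paths, and induct on $\dim(|F|\cap B')$. The case of empty intersection is the definition of tameness.

Otherwise choose a general projection $\pi$, and apply Lemma 4.1 to the fibres of $F$. Both $\pi^*\pi_*F$ and $\Psi_\pi F$ avoid $B$, and both are rational by Corollary 3.4. By induction, $u(\Psi_\pi F)\in\Lambda$.

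The function $g\mapsto u(\pi^*g^*\pi_*F)$ is regular on an open subset of $GL_{N+1}$ containing $1$. For general $g$, this rational family avoids $B'$, so the value lies in $\Lambda$. By density, so does the value at $g=1$. Finally,
$$u(F)=u(\pi^*\pi_*F)/u(\Psi_\pi F)\in\Lambda.\qquad∎$$

## 5. Descent

Let $\rho:H\to S$ be as in Theorem B. A *test of $\rho$* is a test $(\Lambda,R)$ with compatible maps $\operatorname{Spec}R\to H$ and $\operatorname{Spec}\Lambda\to S$.

**Lemma 5.1.** *Suppose $S=\operatorname{Spec}A$ is local. There is a finite subset $\Sigma$ of the closed fibre with the following property. If $H'\supset\Sigma$ is open and $u\in\mathcal O(H')$ lies in $\Lambda$ on every test mapping into $H'$, then $u$ comes from a unique element of $A$.*

*Consequently, for any $S$, a function on $H$ that lies in $\Lambda$ on every test comes from $S$.*

*Proof.* Choose a flat local extension $A\to\hat A$, with $\hat A$ complete Noetherian and with algebraically closed residue field [EGA $0_{\rm III}$, 10.3.1]. Put $\hat H=H_{\hat A}$. Choose a finite set $\hat\Sigma$ of closed points such that every associated point of $\hat H$ specializes to one of them. Let $\Sigma$ be its image in $H$. Then both maps
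$$\hat A\to\mathcal O(H'_{\hat A})\to\prod_{h\in\hat\Sigma}\hat{\mathcal O}_{\hat H,h}$$
are injective.

Put $R_l=\prod_h\mathcal O_{\hat H,h}/\mathfrak m_h^l$. The pair $(\hat A/\mathfrak m^l,R_l)$ is a test, so the image of $u$ in $R_l$ comes from $\hat A$. The kernels of the maps $\hat A\to R_l$ are open ideals with zero intersection. By Chevalley's lemma they define the adic topology, so $u$ comes from $\hat A$.

Thus the class of $u$ vanishes in $(\mathcal O(H')/A)\otimes_A\hat A$. By faithful flatness, $u\in A$. ∎

**Proof of Theorem C.** By Propositions 3.2 and 3.3, the families in question are rational on every test. In particular their Chow forms are constant on the geometric fibres of $\rho$. Locally on $S$, some coefficient is therefore invertible on $H$. Divide by it and apply Lemma 5.1 to the other coefficients. ∎

**Proof of Theorem B.** Put
$$Y=P^r,\qquad F=F_1\boxtimes\dots\boxtimes F_r,\qquad q=\sum a_i,\qquad G=\mathcal O_\Delta,$$
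where $\Delta$ is the small diagonal. Then $\Delta$ has codimension $q+1$, and $\mathcal L=\lambda(F,G)$. By Propositions 3.2 and 3.3, $F$ is rational on every test.

Call a generator $t$ of $\mathcal L$ **good** if, on every test, $t_\gamma/t\in\Lambda$ for some tame path $\gamma$ with $B_\gamma$ avoiding $|F_R|$. Such paths exist by the existence of moves. By Proposition 4.3, "some" is equivalent to "every". By Lemma 5.1, two good generators differ by a unit of $S$. We show that good generators exist étale locally on $S$.

*The strictly henselian case.* Let $S=\operatorname{Spec}A$. For a move $\gamma$ over $A$, let $H_\gamma\subset H$ be the open set where $F$ avoids $B_\gamma$. Consider the moves with $H_\gamma\supset\Sigma$. Every finite subset of $H$ lies in one of these $H_\gamma$.

By Proposition 4.3 and Lemma 5.1, each ratio $t_\gamma/t_{\gamma'}$ comes from a unique unit of $A$. Uniqueness gives the cocycle identity. Fixing $\gamma_0$, the generators $(t_{\gamma_0}/t_\gamma)\,t_\gamma$ on the $H_\gamma$ therefore glue to a generator on $H$. It is good, because each test maps into a single $H_\gamma$.

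*Spreading out.* A good generator over $\mathcal O^{\rm sh}_{S,\sigma}$ extends to a generator $t$ over an étale neighbourhood $(V,\sigma)$. It is good over $\mathcal O_{V,\sigma}$, since tests lift along ind-étale covers. Shrink $V$ so that every associated point of the coherent sheaf $Q=\rho_*\mathcal O_{H_V}/\mathcal O_V$ specializes to $\sigma$.

For $\sigma'\in V$, let $t'$ be a good generator over $A'=\mathcal O^{\rm sh}_{V,\sigma'}$. Every associated point of $Q\otimes A'$ lies over a generization of $\sigma$. After localizing at such a point, both $t$ and $t'$ are good, so the class of $t/t'$ in $Q\otimes A'$ vanishes there. This class is therefore zero, and $t$ is good over $A'$. Hence $t$ is good over $V$.

*Conclusion.* By étale descent, the good generators span an invertible subsheaf $\mathcal M\subset\rho_*\mathcal L$ with $\rho^*\mathcal M=\mathcal L$. Over the open part of $S$ where $F$ avoids $\Delta$, the empty move shows that $s(F,G)$ is good.

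Good generators pull back to good generators, which gives functoriality. The $t_\gamma$ are multiplicative in direct sums, which gives additivity. If $H$ and $H'$ carry families with the same Chow forms over $S$, functoriality applied to $H\sqcup H'$ identifies the two bundles. ∎

**Proof of Theorem A.** Let $\sum m_jZ_j$ be the cycle at a geometric generic point of $C_i$. The sheaf $\bigoplus\mathcal O_{Z_j}^{\oplus m_j}$ defines a point of a Quot scheme. The reduced closure of this point is proper and maps onto the corresponding component of $C_i$. By flatness and semicontinuity of fibre dimension, all sheaves in this closure have support of pure dimension $a_i$.

Let $H_i$ be the disjoint union of these closures, and let $H$ be the pull-back of $\prod H_i$ to $C$. The map $H\to C$ is proper and surjective, and $C$ is reduced. Theorem B applies with base $C$ and gives $(\mathcal M,s)$, independently of the choices.

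(1) The map $g$ lifts to $H$ after an extension of the valuation ring. Such an extension multiplies both sides by its ramification index. By [KM, Theorem 3],
$$\operatorname{ord}g^*s=\sum_j(-1)^j\operatorname{length}H^j(Y_T,F\otimes^L\mathcal O_\Delta).$$
This Euler characteristic equals $\deg\Delta^![F]=\deg(Z_1\cdots Z_r)$, by Riemann–Roch for the regular embedding $\Delta_T\subset Y_T$ [Fu, §18.3 and Ch. 20]. Compare the last section of [Ro].

(2) Work over the strict henselization $A$ of $C$ at the point in question. Let $W$ be the support of the product cycle there, so that $W\cap\Delta$ is finite.

For $m\gg0$, choose general $(q+1)$-tuples $h$ in $\mathcal I_\Delta(m)$ and $h'$ in $\mathcal O_Y(m)$. Then $h$ generates $\mathcal I_\Delta$ near $W\cap\Delta$ and has no other zero on $W$. The tuple $h'$ has no zero on $W$.

Let $B$ be the union of $\operatorname{Supp}(\mathcal I_\Delta/(h))$ and the zero set of $h'$. In the closed fibre, and hence in every fibre, $B$ avoids $F$ and has dimension at most $N-q-1$. On $Y\setminus B$ we have the path
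$$0\simeq[\operatorname{Kos}(h')]\simeq[\operatorname{Kos}(h)]\simeq[\mathcal O_\Delta].$$
It is tame on every test by Proposition 2.2, so it gives a good generator $t$. Over $U$,
$$s=\frac{\operatorname{Res}_F(h)}{\operatorname{Res}_F(h')}\,t .$$
By Theorem C this ratio belongs to $A$. It vanishes exactly where the cycles have a common point. ∎

## 6. The re-embedding is necessary

Nagata [Na] showed that classical Chow varieties in characteristic $p$ depend on the embedding. The same phenomenon obstructs the incidence divisor, even on projective space.

**Proposition 6.1.** *Let $k$ be algebraically closed of characteristic $p$. Let $d$ be a power of $p$, and suppose $md<n(d-1)$. Let $C_1$ be the level $m$ Chow variety of zero-cycles of degree $d$ on $\mathbb P^n$. Let $C_2$ be a Chow variety of hypersurfaces of degree $b\ge n(d-1)$. Then no pair $(\mathcal M,s)$ on $C_1\times C_2$ satisfies Theorem A(1).*

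*Proof.* Pull such a pair back to $C_1\times\Pi$, where $\Pi=|\mathcal O(b)|$. Let $\nu:(\mathbb P^n)^d\to C_1$ be the natural finite surjection. By the order formula, $s$ becomes regular on $(\mathbb P^n)^d\times\Pi$, with divisor $\prod_i\Phi(x_i)=0$, where $\Phi\in\Pi$.

Put $Q=\nu_*\mathcal O/\mathcal O_{C_1}$. The class of $s$ in $\mathcal M\otimes\mathrm{pr}_1^*Q$ vanishes on $U$. The set $U$ is dense in every fibre over $C_1$, so it contains all associated points of $\mathrm{pr}_1^*Q$. Hence $s$ is regular on $C_1\times\Pi$.

It therefore defines a relative effective Cartier divisor over $C_1$, and so a morphism $C_1\to|\mathcal O_\Pi(d)|$. This morphism sends $\sum x_i$ to $\prod\Phi(x_i)$.

Consider the affine chart of $C_1$ consisting of the cycles in $\mathbb A^n$. Its coordinate ring is generated by the coefficients of $\prod_i\phi(x_i)$, for $\phi$ the generic polynomial of degree at most $m$. These are homogeneous symmetric invariants of degree at most $md$. The morphism above shows that this ring also contains the corresponding coefficients for $\deg\phi\le b$. It thus contains every invariant of degree at most $n(d-1)$.

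Fleischmann [Fl] proved that the symmetric invariants of $d$ points in $\mathbb A^n$ are generated in degree at most $\max(d,n(d-1))$, and that this bound is attained when $d$ is a power of the characteristic. We have just generated them in degree at most $md<n(d-1)$, a contradiction. ∎

For these zero-cycles, the least level that works against hypersurfaces of all degrees thus lies between $n(d-1)/d$ and $n(d-1)$.
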